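\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Dom{\mathcal D}
\def\Hil{\mathcal H}
\def\Lin{\mathscr L}
\def\Pol{\mathcal P}
\def\Sing{\mathcal E}
\def\csym{\,{}^c\!\sym}
\def\cT{\,{}^c T}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\def\minus{\backslash}
\def\open#1{\mathring{#1}}
\def\vp{\varphi}
\def\vt{\vartheta}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sym}{\sigma\!\!\!\sigma}

\begin{document}
\title[Trace expansions for cone operators]{A short proof of the trace expansion
for elliptic cone operators with stationary domains}
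\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gil, Krainer, and Mendoza obtained a complete asymptotic expansion for the resolvent trace of an elliptic cone operator with stationary domain. We prove their theorem without a pseudodifferential calculus adapted to the singularity. The trace is cut in two at an intermediate distance from the boundary. The outer part is treated with the classical interior parametrix, and the inner part with a Neumann series around the model operator. The two parts need not be matched: it is enough to approximate each of them, on dyadic intervals, by functions from a fixed finite dimensional space. The existence of the resolvent is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Gil, Krainer, and Mendoza \cite{GKM5a}, which describes the resolvent trace of an elliptic cone operator for large values of the spectral parameter.

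Let $M$ be a compact $n$-manifold with boundary $Y$, let $E\to M$ be a vector bundle, and let $A\in x^{-m}\Diff_b^m(M;E)$, $m>0$. Let $A_\Dom$ be a closed extension of $A$ in $x^\gamma L^2_b(M;E)$, and let $\Lambda\subset\C$ be a closed sector. With the terminology recalled in Section~\ref{sec:Prelim}, the ray conditions assumed in \cite{GKM5a} are the following:
\begin{enumerate}
\item[(R1)] $\csym(A)-\lambda$ is invertible on $(\cT^*M\times\Lambda)\minus 0$;
\item[(R2)] $\Lambda$ is a sector of minimal growth for the model operator $A_\wedge$ with the domain $\Dom_\wedge$ associated with $\Dom$.
\end{enumerate}
Minimal growth means that the resolvent exists for large $\lambda\in\Lambda$ and is $O(|\lambda|^{-1})$.

\begin{theorem}\label{Main}
Assume \textup{(R1)} and \textup{(R2)}, and let $\Dom$ be stationary. Then $\Lambda$ is a sector of minimal growth for $A_\Dom$. Let $\vp\in C^\infty(M;\End(E))$, and let $\ell\in\N$ satisfy $m\ell>n$. Then $(A_\Dom-\lambda)^{-\ell}$ is of trace class, and there are $m_j\in\N_0$ and $\alpha_{jk}\in\C$ such that
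\begin{equation}\label{Expansion}
\Tr\bigl(\vp(A_\Dom-\lambda)^{-\ell}\bigr)\sim
\sum_{j=0}^\infty\sum_{k=0}^{m_j}\alpha_{jk}\lambda^{\frac{n-j}{m}-\ell}\log^k\lambda
\;\text{ as } |\lambda|\to\infty \text{ in }\Lambda.
\end{equation}
Moreover:
\begin{enumerate}[$(i)$]
\item $m_0=\dots=m_{n-1}=0$ and $m_n\le1$;
\item $\alpha_{0,0},\dots,\alpha_{n-1,0}$ and $\alpha_{n,1}$ are independent of $\Dom$;
\item $m_j=0$ for all $j>n$ when the coefficients of $A$ and $\vp$ are independent of $x$ near $Y$.
\end{enumerate}
\end{theorem}

Expansions of this kind go back to Cheeger \cite{Ch79} and to Br\"uning and Seeley \cite{BrSe85,BrSe87}. For operators of arbitrary order, special cases were treated by Lesch \cite{Le97}, Loya \cite{Lo02}, and Gil \cite{Gi03}. The proof in \cite{GKM5a} starts from the resolvent formula of \cite{GKM2}, which requires a parametrix on the minimal domain, built from parameter-dependent Mellin and Green operators, and a reduction to the boundary. Each of the four operator families in that formula is then expanded. The sequel \cite{GKM5b} treats nonstationary domains, which we do not consider, and it relies on these expansions. The later descriptions of the resolvent by Schrohe and Seiler \cite{SchSe18} and by Hintz \cite{Hi20} also take place within pseudodifferential calculi designed for cones.

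\medskip
We use two results from elliptic theory. One is the description of the closed extensions of $A$, which involves no spectral parameter and underlies the definition of stationarity. The other is Seeley's parametrix on a smooth manifold. Neither the resolvent construction of \cite{GKM2} nor any lemma of \cite{GKM5a} is used.

The idea is as follows. Put $h=|\lambda|^{-1/m}$ and cut the trace at $x=th$. In the region $x\ge th$ the interior parametrix gains a factor $1/t$ at each step. In the region $x\le th$ the operator is a perturbation of $A_\wedge$ whose size is a positive power of $th$. For $t^{-2}\le h\le 4t^{-2}$ both approximations are therefore accurate to any order. With $t$ held fixed, both are finite combinations of the functions $h^j\log^kh$. One would normally go on to determine how their coefficients depend on $t$, and match the two results. This can be skipped. The trace itself does not depend on $t$, so the approximations for neighboring values of $t$ nearly agree, and a telescoping sum produces the expansion. A similar argument lets us estimate the Neumann series in the operator norm only.

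Several ingredients are borrowed. Rescaling and perturbing around the frozen operator is the method of Br\"uning and Seeley \cite{BrSe87}; the telescoping argument takes the place of their singular asymptotics lemma \cite{BrSe85}. That argument is the one Campanato \cite{Ca64} used to recover Taylor expansions from local polynomial approximations. Cutting at an intermediate scale is customary in matched asymptotics. Joining $A$ to $A_\wedge$ by a cut-off function, and conjugating the singular functions by dilations, are devices found in \cite{GKM2}; in particular, our $\Theta_h$ is a version of the operator $L_\varrho$ of \cite{GKM2,GKM5a}. That an expansion along one ray propagates to a sector was observed, for power series, by Fruchard and Zhang \cite{FZ99}.

\medskip
Section~\ref{sec:Prelim} contains the background material and the telescoping lemma. In Section~\ref{sec:Resolvent} we construct the resolvent and reduce Theorem~\ref{Main} to two statements, one for each part of the trace. These are proved in Sections~\ref{sec:Outer} and~\ref{sec:Inner}.

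\section{Preliminaries}
\label{sec:Prelim}

\subsection*{Cone operators and dilations}
Fix a collar $[0,8s_0)\times Y$ of the boundary, $s_0\le1$, whose first variable is the defining function $x$, and identify $E$ over it with the pullback of $E|_Y$. In the collar,
\begin{equation*}
A=x^{-m}\sum_{k=0}^m a_k(x)(xD_x)^k,\qquad
a_k\in C^\infty\bigl([0,8s_0),\Diff^{m-k}(Y;E|_Y)\bigr).
\end{equation*}
The model operator $A_\wedge$ on $Y^\wedge=[0,\infty)\times Y$ is obtained by replacing $a_k(x)$ with $a_k(0)$. We speak of the \emph{constant coefficient case} when the $a_k$ and $\vp$ are independent of $x$ near $Y$. We then shrink $s_0$ so that this holds in the whole collar. As in \cite{GKM5a}, the same trivialization is used to describe the domains below.

Conjugating $A$ by a power of $x$, we may take $\gamma=-m/2$. Let
\begin{equation*}
\Hil=x^{-m/2}L^2_b(M;E),\qquad \Hil_\wedge=x^{-m/2}L^2_b(Y^\wedge;E).
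\end{equation*}
On $Y^\wedge$ and in the collar we use a density $\frac{dx}{x}\,dy$ and a Hermitian metric independent of $x$; other choices give equivalent norms. Sections supported in the collar are regarded as sections over either $M$ or $Y^\wedge$. The space $H^m_b$ consists of the sections whose derivatives of order at most $m$, taken near $Y$ with respect to $xD_x$ and $D_y$, lie in $L^2_b$.

Fix $\omega\in C_c^\infty([0,\frac32))$ with $0\le\omega\le1$ and $\omega=1$ on $[0,1]$, and put $\omega_s(x)=\omega(x/s)$. The dilations $(\kappa_hu)(x,y)=h^{m/2}u(hx,y)$ are unitary on $\Hil_\wedge$, and $\kappa_h\omega_s\kappa_h^{-1}=\omega_{s/h}$. For $hx<8s_0$ we set
\begin{equation*}
A_{[h]}=h^m\kappa_hA\kappa_h^{-1}=x^{-m}\sum_{k=0}^m a_k(hx)(xD_x)^k,\qquad
\vp_{[h]}(x,y)=\vp(hx,y).
\end{equation*}
These families are smooth up to $h=0$, and $A_{[0]}=A_\wedge$.

A differential operator $L$ on a manifold $X$ is \emph{elliptic with parameter} if its principal symbol $\sym(L)$ is such that $\sym(L)-\lambda$ is invertible on $(T^*X\times\Lambda)\minus0$. Condition (R1) says that $A$ has this property on $\open M$ and $A_\wedge$ has it on $\open Y^\wedge$. Hence so does $A_{[s]}$ on $(0,4)\times Y$ for every $s\in[0,s_0]$.

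\subsection*{Closed extensions and stationary domains}
Let $\Dom_{\max}=\{u\in\Hil:Au\in\Hil\}$ with the graph norm, and let $\Dom_{\min}$ be the closure of $C_c^\infty(\open M;E)$ in it. The spaces $\Dom_{\wedge,\max}$ and $\Dom_{\wedge,\min}$ are defined in the same way for $A_\wedge$, and they are $\kappa$-invariant. For $\sigma\in\C$ let $\Sing_{\wedge,\sigma}$ be the space of solutions of $A_\wedge\psi=0$ that are finite sums
\begin{equation}\label{SingularFunction}
\psi=x^{i\sigma}\sum_k c_k(y)\log^kx,\qquad c_k\in C^\infty(Y;E|_Y),
\end{equation}
and let $\Sing_\wedge=\bigoplus_{|\Im\sigma|<m/2}\Sing_{\wedge,\sigma}$. The following facts require only the invertibility of $\csym(A)$. They come from \cite{Le97,GiMe03,GKM1}; see also \cite[Section~3]{GKM2}.
\begin{enumerate}
\item[(D1)] $\Dom_{\max}$ embeds continuously in $x^{-m/2+\eps}H^m_b(M;E)$ for some $\eps>0$.
\item[(D2)] An element $u$ of $\Dom_{\max}$ or of $\Dom_{\wedge,\max}$ belongs to the corresponding minimal domain if and only if $\omega_{s_0}u\in x^{m/2-\eps}H^m_b$ for all $\eps>0$.
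\item[(D3)] $\Sing_\wedge$ is finite dimensional, and
\begin{equation*}
\Dom_{\wedge,\max}=\Dom_{\wedge,\min}\oplus\omega\Sing_\wedge,\qquad
\Dom_{\max}=\Dom_{\min}\oplus\omega_{s_0}\Theta\Sing_\wedge.
\end{equation*}
Here $\Theta$ is an injective linear map, given on $\Sing_{\wedge,\sigma}$ by $\Theta=1+\sum_{\vt=1}^m\e_{\sigma,\vt}$, where $\e_{\sigma,\vt}\psi$ has the form \eqref{SingularFunction} with $x^{i\sigma+\vt}$ in place of $x^{i\sigma}$. In the constant coefficient case, $\Theta=1$.
\end{enumerate}
The map $\Theta$ is denoted $\theta^{-1}$ in \cite{GKM5a}. We will not need the recursion that defines it.

By (D3), every domain between $\Dom_{\min}$ and $\Dom_{\max}$ is $\Dom=\Dom_{\min}\oplus\omega_{s_0}\Theta\Sing$ for a unique subspace $\Sing\subset\Sing_\wedge$. The choice of cut-off function here is immaterial, since changing it adds smooth sections with compact support in the interior.

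\begin{definition}
The domain \emph{associated} with $\Dom$ is $\Dom_\wedge=\Dom_{\wedge,\min}\oplus\omega\Sing$. One calls $\Dom$ \emph{stationary} if $\Dom_\wedge$ is $\kappa$-invariant, that is, if $\kappa_h\Sing=\Sing$ for all $h>0$.
\end{definition}

We record three consequences of these facts. First, let
\begin{equation*}
\tilde\Dom=\Dom_{\wedge,\min}+\omega\Theta\Sing\subset\Hil_\wedge.
\end{equation*}
Cut-off functions preserve the maximal domains by interior regularity, and in the collar $A-A_\wedge$ maps $x^{m/2-1}H^m_b$ into $x^{-m/2}L^2_b$. So by (D2) the two minimal domains agree near $Y$, and therefore
\begin{equation}\label{SameDomain}
\omega_s\Dom\subset\tilde\Dom\quad\text{and}\quad\omega_s\tilde\Dom\subset\Dom
\qquad\text{for } s\le4s_0.
\end{equation}

Second, let $w=\min(x,1)$. If $P$ is an operator of order $m$ in $xD_x$ and $D_y$ whose coefficients, in a fixed finite atlas of $Y$, are bounded on $Y^\wedge$, then
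\begin{equation}\label{DminEstimate}
\|w\,x^{-m}Pu\|\le C\bigl(\|A_\wedge u\|+\|u\|\bigr)\quad\text{for } u\in\Dom_{\wedge,\min},
\end{equation}
where $C$ depends on $P$ only through that bound. Indeed, $x^mA_\wedge$ commutes with dilations, so it satisfies the same interior elliptic estimate on all the shells $2^i\le x\le2^{i+1}$, $i\in\mathbb Z$. Summing over the shells bounds the left side by $C(\|wA_\wedge u\|+\|wx^{-m}u\|)$. The last norm is finite by (D2), and the closed graph theorem bounds it by the graph norm.

The third consequence concerns singular values, which we denote by $\mu_k$. We write $\|\cdot\|_1$ for the trace norm, and recall that
\begin{equation}\label{KyFan}
\mu_{j+k-1}(S+T)\le\mu_j(S)+\mu_k(T),\qquad \mu_{j+k-1}(ST)\le\mu_j(S)\mu_k(T).
\end{equation}

\begin{lemma}\label{Weyl}
The inclusion $\Dom_{\max}\to\Hil$ has singular values $\mu_k=O(k^{-m/n})$.
\end{lemma}
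\begin{proof}
The inclusion is the sum of the multiplications by $\chi_0=1-\omega_{s_0}$ and by $\chi_i=\omega_{2^{1-i}s_0}-\omega_{2^{-i}s_0}$, $i\ge1$. By (D1) and a dilation, the $i$th term factors with norm $O(2^{-\eps i})$ through the embedding $H^m\to L^2$ over a fixed compact set, whose singular values are $O(k^{-m/n})$. So this term is within $O(2^{-\eps i/2}k^{-m/n})$ of an operator of rank at most $2^{-\eps in/(2m)}k$. Summing over $i$ gives rank $O(k)$ and error $O(k^{-m/n})$.
\end{proof}

\subsection*{The interior parametrix}
We use the classical construction of Seeley \cite{Se67} in the following form; see also \cite[Section~1.7]{Gilkey} and \cite[Sections 9 and 11]{Shubin}.

\begin{theorem}\label{Seeley}
Let $X$ be an $n$-manifold without boundary. Let $L_s$, $0\le s\le s_0$, be a smooth family of differential operators of order $m$ on a vector bundle over $X$, each elliptic with parameter, and let $\phi_s$ be a smooth family of endomorphisms. Let $\chi\in C_c^\infty(X)$ and $N\in\N$. There is a compact set $K\subset X$ such that the following statements hold uniformly in $s$ and in $\zeta\in\Lambda$, $|\zeta|\ge1$.
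\begin{enumerate}[$(i)$]
\item If $(L_s-\zeta)u=0$ on $X$, then $\|\chi u\|_{H^m}\le C|\zeta|^{-N}\|u\|_{L^2(K)}$.
\item For each sufficiently large $J$ there are operators $Q_s(\zeta):L^2\to H^m$ and $S_s(\zeta)$, holomorphic in $\zeta$ and with kernels supported in $K\times K$, such that
\begin{gather*}
(L_s-\zeta)Q_s(\zeta)=\chi+S_s(\zeta),\\
\|Q_s(\zeta)\|_{\Lin(L^2)}\le C|\zeta|^{-1},\qquad \|S_s(\zeta)\|_1\le C|\zeta|^{-N}.
\end{gather*}
\item If $m\ell>n$, then $\partial_\zeta^{\ell-1}Q_s(\zeta)$ is of trace class, and
\begin{equation*}
\frac{1}{(\ell-1)!}\Tr\bigl(\phi_s\,\partial_\zeta^{\ell-1}Q_s(\zeta)\bigr)
=\sum_{j<J}c_j(s)\,\zeta^{\frac{n-j}{m}-\ell}.
\end{equation*}
The $c_j\in C^\infty([0,s_0])$ do not depend on $J$ or $N$. They are constant if $L_s$ and $\phi_s$ do not depend on $s$.
\end{enumerate}
\end{theorem}

We recall the construction in order to exhibit the dependence on $s$. Split $\chi=\sum\chi_\alpha$ into pieces supported in charts, and choose $\chi_\alpha'$ supported in the same chart and equal to $1$ near the support of $\chi_\alpha$. Then $Q_s=\sum_\alpha\chi'_\alpha\Op(q_0+\dots+q_{J-1})\chi_\alpha$, where $q_0=(\sym(L_s)-\zeta)^{-1}$. Each $q_j$ is a universal noncommutative polynomial in $q_0$, the covariable $\xi$, and derivatives of the coefficients of $L_s$, and is homogeneous of degree $-m-j$ in $(\xi,\zeta^{1/m})$. The error $S_s$ has order $-J$ with parameter. Thus all symbols are smooth in $s$ and all estimates are uniform. The trace in $(iii)$ is a sum of integrals of $\tr(\phi_s\chi_\alpha\partial_\zeta^{\ell-1}q_j)$, each holomorphic and homogeneous in $\zeta$. Statement $(i)$ comes from the corresponding left parametrix.

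\subsection*{Local approximation}
A \emph{log-polynomial} of degree at most $d$ is a function
\begin{equation*}
p(h)=p_{00}+\sum_{j=1}^d\sum_{k=0}^d p_{jk}\,h^j\log^kh,\qquad h>0,
\end{equation*}
with coefficients in a vector space. Note that no logarithm accompanies $h^0$. The scalar log-polynomials of degree at most $d$ form a finite dimensional space $\Pol_d$, which is invariant under dilations of $h$. The functions $h^j\log^kh$ are linearly independent on every interval, so the coefficients of $p$ are linear combinations of finitely many of its values there.

\begin{definition}\label{Admissible}
Let $I_t=[t^{-2},4t^{-2}]$. Let $T(h,t)$ be defined for large $t$ and $h\in I_t$, with values in a Banach space. We call $T$ \emph{admissible} if for every $N$ there are $d\in\N$ and log-polynomials $p_t$ of degree at most $d$ such that
\begin{equation*}
\sup_{h\in I_t}\|T(h,t)-p_t(h)\|=O(t^{-N})\;\text{ as } t\to\infty.
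\end{equation*}
It is admissible \emph{without logarithms} if the $p_t$ can be taken to be polynomials.
\end{definition}

Nothing is required of the dependence of $p_t$ on $t$. Sums of admissible functions are admissible, and so are products of bounded admissible operator families. A function that lies within $O(t^{-N})$ of an admissible one for every $N$ is itself admissible. We will use repeatedly that $th\le4/t$ for $h\in I_t$.

\begin{lemma}\label{Telescope}
If an admissible scalar function $g(h)$ does not depend on $t$, then
\begin{equation*}
g(h)\sim g_{00}+\sum_{j=1}^\infty\sum_{k=0}^{k_j}g_{jk}\,h^j\log^kh\;\text{ as } h\to0
\end{equation*}
for some $k_j\in\N_0$ and $g_{jk}\in\C$. If $g$ is admissible without logarithms, all $k_j$ vanish.
\end{lemma}
\begin{proof}
Fix an odd $N$. For large $\nu\in\N$ let $p^\nu\in\Pol_d$ be the approximation that belongs to $t=2^{\nu/2}$, so that $g-p^\nu=O(2^{-\nu N/2})$ on $[2^{-\nu},2^{2-\nu}]$. Then $(p^{\nu+1}-p^\nu)(2^{-\nu}\varrho)$ is $O(2^{-\nu N/2})$ for $1\le\varrho\le2$. As a function of $\varrho$ it lies in $\Pol_d$, so its coefficients obey the same bound. Substituting $\varrho=2^\nu h$ gives
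\begin{equation*}
p^{\nu+1}_{jk}-p^\nu_{jk}=O\bigl(\nu^d\,2^{\nu(j-N/2)}\bigr).
\end{equation*}
For $j<N/2$ the coefficients $p^\nu_{jk}$ therefore have a limit $p_{jk}$. For $j>N/2$ put $p_{jk}=0$. In both cases summation gives $p^\nu_{jk}-p_{jk}=O(\nu^d2^{\nu(j-N/2)})$. The log-polynomial $p$ with these coefficients thus satisfies $p^\nu-p=O(\nu^{2d}2^{-\nu N/2})$ on $[2^{-\nu},2^{2-\nu}]$, whence
\begin{equation*}
g(h)=p(h)+O\bigl(h^{N/2}|\log h|^{2d}\bigr).
\end{equation*}
By the uniqueness of asymptotic coefficients, the functions $p$ obtained for different $N$ are partial sums of a single series. If the $p^\nu$ are polynomials, so is $p$.
\end{proof}

\section{Construction and expansion of the resolvent}
\label{sec:Resolvent}

From now on the hypotheses of Theorem~\ref{Main} are in force. By (R1), $\Lambda\ne\C$. After multiplying $A$ by a constant of modulus one, which affects neither $\Theta$ nor the form of the assertions, we may assume that the central axis of $\Lambda$ is the positive real axis. Since $\Dom_\wedge$ is $\kappa$-invariant, (R2) is equivalent to the existence of
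\begin{equation*}
R_\wedge(z)=(A_\wedge-z)^{-1}\in\Lin(\Hil_\wedge,\Dom_\wedge)
\quad\text{for } z\in\Lambda,\ |z|=1.
\end{equation*}
By compactness, these operators are uniformly bounded, and (R1) and (R2) persist when $\Lambda$ is slightly widened.

We compare $A_\Dom$ with the operators
\begin{equation*}
\tilde A_s=A_\wedge+\omega_{4s}(A-A_\wedge),\qquad 0<s\le s_0,
\end{equation*}
on $Y^\wedge$ with domain $\tilde\Dom$. They coincide with $A$ for $x\le4s$.

Rescaling changes the domain to $\kappa_h\tilde\Dom$, which we parametrize by the fixed space $\Dom_\wedge$. Put $\Theta_h=\kappa_h\Theta\kappa_h^{-1}$ and
\begin{equation*}
U(h)(u+\omega\psi)=u+\omega\Theta_h\psi
\quad\text{for } u\in\Dom_{\wedge,\min},\ \psi\in\Sing.
\end{equation*}
Stationarity gives $\Theta_h\Sing=\kappa_h\Theta\Sing$, so $U(h)$ maps $\Dom_\wedge$ onto $\kappa_h\tilde\Dom$. On a function of the form \eqref{SingularFunction}, $\kappa_h$ acts as $h^{m/2+i\sigma}$ times a polynomial in $\log h$. Hence $\kappa_h\e_{\sigma,\vt}\kappa_h^{-1}$ is $h^\vt$ times a polynomial in $\log h$. It follows that $\omega\Theta_h\psi$ is a log-polynomial with constant term $\omega\psi$ and coefficients in $x^{-m/2}H^m_b$. In particular, $U(h)$ is a log-polynomial with coefficients in $\Lin(\Dom_\wedge,\Hil_\wedge)$.

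Write $\lambda=h^{-m}z$ with $|z|=1$, and $s=th$. Define $V=V(h,t,z)$ on $\Dom_\wedge$ by
\begin{equation}\label{DefV}
\begin{split}
A_\wedge-z+V&=h^m\kappa_h(\tilde A_s-\lambda)\kappa_h^{-1}U(h)\\
&=\bigl(A_\wedge+\omega_{4t}(A_{[h]}-A_\wedge)-z\bigr)U(h).
\end{split}
\end{equation}

\begin{lemma}\label{Perturbation}
For $t\ge1$ and $th\le s_0$ we have $\|V\|_{\Lin(\Dom_\wedge,\Hil_\wedge)}\le C(th)^{1/2}$. The family $V(h,t,1)$ is admissible in this norm.
\end{lemma}
\begin{proof}
By Taylor's formula,
\begin{equation}\label{Taylor}
A_{[h]}-A_\wedge=\sum_{j=1}^{N-1}(hx)^jx^{-m}P_j+(hx)^Nx^{-m}P_{N,h}.
\end{equation}
Here $P_j$ and $P_{N,h}$ have order $m$ in $xD_x$ and $D_y$. The coefficients of $P_j$ depend only on $y$, and those of $P_{N,h}$ are uniformly bounded for $hx\le6s_0$. We treat the two summands of $\Dom_\wedge$ separately.

On $\Dom_{\wedge,\min}$ we have $V=\omega_{4t}(A_{[h]}-A_\wedge)$. Since $x^j\omega_{4t}\le(6t)^jw$ for $j\ge1$, estimate \eqref{DminEstimate} shows that every term of \eqref{Taylor} contributes a bounded operator, and that the remainder contributes $O((th)^N)$. This gives admissibility, and for $N=1$ it gives the bound.

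On the finite dimensional space $\omega\Sing$ we have, since $\omega_{4t}=1$ on the support of $\omega$,
\begin{equation*}
V\omega\psi=(A_{[h]}-z)\omega\Theta_h\psi-(A_\wedge-z)\omega\psi.
\end{equation*}
This section lies in $\Hil_\wedge$, because $\kappa_h^{-1}\omega\Theta_h\psi=\omega_h\Theta\kappa_h^{-1}\psi$ belongs to $\Dom_{\max}$. Insert \eqref{Taylor} with $N\ge m$. The remainder contributes $O(h^N)$ in $\Hil_\wedge$, since $\omega\Theta_h\psi$ is bounded in $x^{-m/2}H^m_b$. What is left is a log-polynomial in $h$ with no constant term, independent of $t$ and affine in $z$. Its values lie in $\Hil_\wedge$, hence so do its coefficients. Thus $V\omega\psi$ is admissible and is $O(h^{1/2})$.
\end{proof}

By the lemma there is $\delta\in(0,s_0]$ such that $\|VR_\wedge(z)\|\le\frac12$ whenever $t\ge1$, $th\le\delta$, and $z\in\Lambda$. The operator \eqref{DefV} is then a bijection $\Dom_\wedge\to\Hil_\wedge$. As $U(h)$ maps onto $\kappa_h\tilde\Dom$, the operator $\tilde A_s-\lambda:\tilde\Dom\to\Hil_\wedge$ is bijective too, and its inverse $\tilde R_s(\lambda)$ is given by
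\begin{equation}\label{Neumann}
h^{-m}\kappa_h\tilde R_s(\lambda)\kappa_h^{-1}
=U(h)R_\wedge(z)\sum_{i=0}^\infty\bigl(-VR_\wedge(z)\bigr)^i.
\end{equation}
In particular, $\|\tilde R_s(\lambda)\|\le C|\lambda|^{-1}$ for $\lambda\in\Lambda$ and $|\lambda|^{-1/m}\le s\le\delta$.

\begin{theorem}\label{Resolvent}
For large $\lambda\in\Lambda$ the resolvent $R(\lambda)=(A_\Dom-\lambda)^{-1}$ exists, and
\begin{equation}\label{RBounds}
\|R(\lambda)\|\le C|\lambda|^{-1},\qquad \mu_k\bigl(R(\lambda)^\ell\bigr)\le Ck^{-m\ell/n}.
\end{equation}
For every $N$, and uniformly for $|\lambda|^{-1/m}\le s\le\delta$,
\begin{equation}\label{Comparison}
\|R(\lambda)\omega_s-\omega_{2s}\tilde R_s(\lambda)\omega_s\|
\le C_N|\lambda|^{-1}|s^m\lambda|^{-N}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{SameDomain}, $\omega_{2s}\tilde R_s(\lambda)\omega_s$ maps $\Hil$ into $\Dom$. We claim that, in the operator norm,
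\begin{equation}\label{LocalInverse}
(A-\lambda)\omega_{2s}\tilde R_s(\lambda)\omega_s-\omega_s
=[A,\omega_{2s}]\tilde R_s(\lambda)\omega_s=O(|s^m\lambda|^{-N}).
\end{equation}
For $\|u\|=1$, the section $v=\kappa_s\tilde R_s(\lambda)\omega_su$ has norm $O(|\lambda|^{-1})$ and solves $(A_{[s]}-s^m\lambda)v=0$ on $(\frac32,4)\times Y$. The norm to be estimated is that of $s^{-m}[A_{[s]},\omega_2]v$. This commutator is supported in $2\le x\le3$, so Theorem~\ref{Seeley}$(i)$ proves the claim.

Let $Q(\lambda)$ be the parametrix of Theorem~\ref{Seeley} for $A$ on $\open M$ with $\chi=1-\omega_\delta$. The operator $B=\omega_{2\delta}\tilde R_\delta(\lambda)\omega_\delta+Q(\lambda)$ maps into $\Dom$, has norm $O(|\lambda|^{-1})$ on $\Hil$, and satisfies $(A-\lambda)B=1+O(|\lambda|^{-1})$. So for large $\lambda$ the operator $A_\Dom-\lambda$ has a right inverse of norm $O(|\lambda|^{-1})$. If $u\in\Dom$ and $(A-\lambda)u=0$, then \eqref{SameDomain} gives
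\begin{equation*}
u=\tilde R_\delta(\lambda)[A,\omega_\delta]u+(1-\omega_\delta)u.
\end{equation*}
By Theorem~\ref{Seeley}$(i)$ the right side has norm $O(|\lambda|^{-1})\|u\|$, so $u=0$ for large $\lambda$. This proves the existence of $R(\lambda)$ and the first bound.

Since $AR(\lambda)=1+\lambda R(\lambda)$, the resolvent is uniformly bounded from $\Hil$ to $\Dom_{\max}$. The second bound now follows from Lemma~\ref{Weyl} and \eqref{KyFan}. Finally, applying $R(\lambda)$ to \eqref{LocalInverse} gives \eqref{Comparison}.
\end{proof}

Since $m\ell>n$, the operator $R(\lambda)^\ell$ is bounded in the trace norm. Hence
\begin{equation*}
F(\lambda)=\Tr\bigl(\vp R(\lambda)^\ell\bigr)
\end{equation*}
is holomorphic and bounded for large $\lambda\in\Lambda$. On the positive axis, with $\lambda=h^{-m}$, we split $\lambda^\ell F(\lambda)$ into the sum of
\begin{equation*}
f_{\rm out}(h,t)=\lambda^\ell\Tr\bigl(\vp R(\lambda)^\ell(1-\omega_{th})\bigr)
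\quad\text{and}\quad
f_{\rm in}(h,t)=\lambda^\ell\Tr\bigl(\vp R(\lambda)^\ell\omega_{th}\bigr).
\end{equation*}
These two functions are the subject of Theorems~\ref{Outer} and~\ref{Inner}, from which we now deduce the main result.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorems~\ref{Outer} and~\ref{Inner}, there are constants $\beta_0,\dots,\beta_{n-1}$ and $\gamma_n$, independent of $\Dom$, such that
\begin{equation*}
g(h)=h^{-m\ell}F(h^{-m})-\sum_{j<n}\beta_jh^{j-n}+\gamma_n\log h
\end{equation*}
is admissible. In the constant coefficient case it is admissible without logarithms. Lemma~\ref{Telescope} gives \eqref{Expansion} along the positive axis, with $\alpha_{j,0}=\beta_j$ for $j<n$ and $\alpha_{n,1}=\gamma_n/m$, and with properties $(i)$--$(iii)$.

To pass to the sector, let $F_J$ be the sum of the terms of \eqref{Expansion} with $j<J$. Then $F-F_J$ is bounded for large $\lambda\in\Lambda$ and is $O(\lambda^{-J/m})$ on the positive axis. Let $\Lambda'$ be a narrower closed sector with the same axis, and let $\Omega=\{z\in\open\Lambda:\frac12<|z|<2\}$. By the two-constants theorem \cite[Section~4.3]{Ra95}, there is $\tau\in(0,1)$ such that every bounded holomorphic function $u$ on $\Omega$ satisfies
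\begin{equation*}
\sup_{z\in\Lambda',\,|z|=1}|u(z)|\le
\Bigl(\sup_{[3/4,3/2]}|u|\Bigr)^{\tau}\Bigl(\sup_\Omega|u|\Bigr)^{1-\tau}.
\end{equation*}
Taking $u(z)=(F-F_J)(rz)$ with $r$ large, we get $F-F_J=O(|\lambda|^{-\tau J/m})$ in $\Lambda'$. Since $J$ is arbitrary and $\tau$ is fixed, \eqref{Expansion} holds in $\Lambda'$. The hypotheses allow us to start from a sector slightly wider than $\Lambda$, so it holds in $\Lambda$ itself.
\end{proof}

\section{Asymptotics of the outer contribution}
\label{sec:Outer}

This part of the trace involves the domain only through the bound $\|R(\lambda)\|\le C|\lambda|^{-1}$.

\begin{theorem}\label{Outer}
There are constants $\beta_0,\dots,\beta_{n-1}$ and $\gamma_n$, independent of $\Dom$, such that
\begin{equation*}
f_{\rm out}(h,t)-\sum_{j<n}\beta_jh^{j-n}+\gamma_n\log h
\end{equation*}
is admissible. In the constant coefficient case it is admissible without logarithms.
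\end{theorem}
\begin{proof}
With $\chi(x)=-x\omega'(x)$ we have
\begin{equation}\label{Shells}
1-\omega_{th}=(1-\omega_{s_0})+\int_{th}^{s_0}\chi(x/s)\,\frac{ds}{s}.
\end{equation}
Fix $N$, and apply Theorem~\ref{Seeley} on $X=(0,4)\times Y$ with $L_s=A_{[s]}$, $\phi_s=\vp_{[s]}$, $\zeta=s^m\lambda$, and a large $J>n$. Conjugating the identity in $(ii)$ by $\kappa_s^{-1}$ and applying $R(\lambda)$, we obtain
\begin{equation*}
R(\lambda)\chi(x/s)=s^m\kappa_s^{-1}Q_s(s^m\lambda)\kappa_s
-R(\lambda)\kappa_s^{-1}S_s(s^m\lambda)\kappa_s.
\end{equation*}
The last term has trace norm $O(|\lambda|^{-1}|s^m\lambda|^{-N})$. Now differentiate $\ell-1$ times at $\lambda=h^{-m}$, recalling that $\partial_\lambda^{\ell-1}R=(\ell-1)!\,R^\ell$. For the last term use Cauchy's estimate on a disc in $\Lambda$ whose radius is a small fixed multiple of $\lambda$. Theorem~\ref{Seeley}$(iii)$ then gives, uniformly for $2h\le s\le s_0$,
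\begin{equation*}
\lambda^\ell\Tr\bigl(\vp R(\lambda)^\ell\chi(x/s)\bigr)
=\sum_{j<J}c_j(s)(s/h)^{n-j}+O\bigl((s/h)^{-N}\bigr).
\end{equation*}
The same argument on $\open M$, without rescaling, gives
\begin{equation*}
\lambda^\ell\Tr\bigl(\vp R(\lambda)^\ell(1-\omega_{s_0})\bigr)=\sum_{j<J}b_jh^{j-n}+O(h^N).
\end{equation*}
Neither $b_j$ nor $c_j$ depends on $\Dom$. By \eqref{Shells},
\begin{equation*}
f_{\rm out}(h,t)=\sum_{j<J}h^{j-n}\Phi_j(th)+O(t^{-N}),\qquad
\Phi_j(r)=b_j+\int_r^{s_0}c_j(s)s^{n-j}\,\frac{ds}{s}.
\end{equation*}

Integrate the Taylor expansion of $c_j$ at $0$ with remainder $O(s^{N'})$, where $N'=N+J$. The result is
\begin{equation*}
\Phi_j(r)=\beta_j-\gamma_j\log r+r^{n-j}\bigl(p_j(r)+O(r^{N'})\bigr)
\end{equation*}
with constants $\beta_j$, $\gamma_j$ and a polynomial $p_j$. For $j<n$ we have $\beta_j=\Phi_j(0)$ and $\gamma_j=0$. For $j\ge n$, $\gamma_j$ is the Taylor coefficient of $s^{j-n}$ in $c_j$. Thus, for $h\in I_t$,
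\begin{equation*}
h^{j-n}\Phi_j(th)=h^{j-n}\bigl(\beta_j-\gamma_j\log t-\gamma_j\log h\bigr)
+t^{n-j}p_j(th)+O(t^{-N}).
\end{equation*}
Except for $\beta_jh^{j-n}$ with $j<n$, and for $-\gamma_n\log h$, all the explicit terms are log-polynomials in $h$ of degree independent of $t$. This proves the first assertion. In the constant coefficient case the $c_j$ are constant, so $\gamma_j=0$ for $j>n$, and these terms are polynomials.
\end{proof}

\section{Asymptotics of the inner contribution}
\label{sec:Inner}

The series \eqref{Neumann} is controlled only in the operator norm. The following lemma shows that this suffices. In particular, we need not know that its terms give rise to operators of trace class.

\begin{lemma}\label{TraceLemma}
Let $T(h,t)$ be admissible in $\Lin(\Hil_\wedge)$, and suppose that
\begin{equation*}
\mu_k\bigl(T(h,t)\bigr)\le Ct^bk^{-\eta}\quad\text{for some } b\ge0 \text{ and } \eta>1.
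\end{equation*}
Then $\Tr T(h,t)$ is admissible. If $T$ is admissible without logarithms, so is its trace.
\end{lemma}
\begin{proof}
Fix $\tau\in(0,1)$ with $(1-\tau)\eta>1$. Given $N$, let $d$ and $p_t$ be as in Definition~\ref{Admissible}. Choose points $\varrho_i\in[1,4]$ whose evaluation functionals form a basis of the dual of $\Pol_d$, and let $v_i\in\Pol_d$ be the dual basis. For $h\in I_t$ put
\begin{equation*}
W=T(h,t)-\sum_iv_i(t^2h)\,T(\varrho_it^{-2},t).
\end{equation*}
The same expression formed with $p_t$ in place of $T$ vanishes, so $\|W\|=O(t^{-N})$. By \eqref{KyFan} we also have $\mu_k(W)=O(t^bk^{-\eta})$. Therefore
\begin{equation*}
|\Tr W|\le\|W\|^\tau\sum_k\mu_k(W)^{1-\tau}=O(t^{b-\tau N}).
\end{equation*}
So $\Tr T(h,t)$ is within $O(t^{b-\tau N})$ of $\sum_iv_i(t^2h)\Tr T(\varrho_it^{-2},t)$, which is a log-polynomial in $h$ of degree at most $d$. As $N$ is arbitrary, the first assertion follows. For the second, replace $\Pol_d$ by the polynomials of degree at most $d$.
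\end{proof}

\begin{theorem}\label{Inner}
The function $f_{\rm in}(h,t)$ is admissible. In the constant coefficient case it is admissible without logarithms.
\end{theorem}
\begin{proof}
Let $\lambda=h^{-m}$ and $s=th$. Since $\omega_s\omega_{2s}=\omega_s$, the function $f_{\rm in}(h,t)$ is the trace of
\begin{equation*}
T(h,t)=\lambda^\ell\kappa_h\,\omega_{2s}\vp R(\lambda)^\ell\omega_s\,\kappa_h^{-1}\in\Lin(\Hil_\wedge).
\end{equation*}
By \eqref{RBounds}, $\mu_k(T(h,t))\le Ct^{2m\ell}k^{-m\ell/n}$ for $h\in I_t$. In view of Lemma~\ref{TraceLemma}, it remains to prove that $T$ is admissible in the operator norm.

Let $G(h,t)$ be the operator \eqref{Neumann} with $z=1$. Apply Cauchy's estimate to \eqref{Comparison} with $s$ fixed, as in the previous section. Since $s^m\lambda=t^m$, we obtain for every $N$
\begin{equation}\label{InnerModel}
T(h,t)=\omega_{2t}^2\,\vp_{[h]}\,G(h,t)^\ell\,\omega_t+O(t^{-N}).
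\end{equation}
The factor $\omega_{2t}^2\vp_{[h]}$ is bounded, and it is admissible by Taylor's formula, because $hx\le12/t$ on its support. By Lemma~\ref{Perturbation}, $V$ is admissible and is $O(t^{-1/2})$. So the partial sums of \eqref{Neumann} are admissible, and the terms with $i\ge2N$ add up to $O(t^{-N})$. Hence $G$ is bounded and admissible, and so is $T$.

In the constant coefficient case $U(h)=1$ and $V=0$, and $\vp_{[h]}$ does not depend on $h$. The first term on the right of \eqref{InnerModel} is then independent of $h$, so $T$ is admissible without logarithms.
\end{proof}

\end{document}
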